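\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}

\title{Bi-Arc Digraphs in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is a bi-arc digraph if it has a min ordering or, equivalently, a conservative semilattice polymorphism. Hell, Rafiey and Rafiey gave an $O(m^2)$ recognition algorithm, where $m$ is the number of arcs. On dense digraphs with $n$ vertices this bound is of order $n^4$.

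We recognize bi-arc digraphs, and construct a min ordering, in time $O(n^2)$. As a function of $n$ this is optimal. It also improves Takaoka's $O(n^3)$ bound for the special case of adjusted interval digraphs. In the same time we solve the more general problem of refining a given ordered partition of the vertices to a min ordering. The algorithm rests on a strengthening of the obstruction theorem of Hell, Rafiey and Rafiey, for which we give a short independent proof.

Finally, we show that the restriction to conservative polymorphisms is essential: it is NP-complete to decide whether a digraph has a semilattice polymorphism. This answers the open problem posed by those authors.
\end{abstract}

\section{Background and Motivation}

\subsection{Semilattice polymorphisms and the meta-question}

A binary \emph{polymorphism} of a digraph $H=(V,A)$ is a map $f:V^2\to V$ such that $f(u,u')f(v,v')\in A$ whenever $uv,u'v'\in A$. It is a \emph{semilattice} polymorphism if it is idempotent, commutative and associative. It is \emph{conservative} if $f(x,y)\in\{x,y\}$ for all $x,y$. A semilattice polymorphism makes the constraint satisfaction problem with target $H$ tractable \cite{JCG}, so one would like to detect it. For general structures this meta-question is hard.

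\begin{theorem}[Chen and Larose \cite{CL}]\label{thm:CL}
It is NP-complete to decide whether a finite structure, given with any number of unary and binary relations, has a semilattice polymorphism. The same holds for conservative semilattice polymorphisms.
\end{theorem}

Hell, Rafiey and Rafiey \cite{HRR} showed that the conservative question is polynomial for digraphs. They characterized the positive instances by the absence of a \emph{strong circuit}, and gave an $O(m^2)$ algorithm for connected digraphs. They left the non-conservative question open. Throughout, $n=|V|$ and $m=|A|$, and loops are allowed.

\subsection{Graph theoretic motivation}

A conservative semilattice operation is the minimum with respect to a linear order. If it is a polymorphism, the order is called a \emph{min ordering}. The digraphs with a min ordering are the bi-arc digraphs, also known as signed-interval digraphs \cite{HHMR}. The reflexive symmetric ones are the interval graphs, and the reflexive ones are the adjusted interval digraphs \cite{FHHR}.

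The bipartite and symmetric cases correspond to two-directional orthogonal ray graphs and to complements of threshold tolerance graphs, for which quadratic algorithms are known \cite{STU,GHL}. For adjusted interval digraphs, Takaoka \cite{Tak} reduced the bound $O(n^4)$ of \cite{FHHR} to $O(n^3)$. We know of no better bound for that class, and of no improvement on \cite{HRR} for general digraphs.

\subsection{Our contributions}

An order \emph{respects} an ordered partition $\Pi=(V_1,\dots,V_k)$ of $V$ if it places $V_i$ before $V_j$ whenever $i<j$. Recognition is the case $\Pi=(V)$ of the following theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
Given a digraph $H$ and an ordered partition $\Pi$ of its vertices, one can in deterministic time $O(n^2)$ find a min ordering of $H$ that respects $\Pi$, or decide that there is none.
\end{theorem}

\begin{corollary}
Bi-arc digraphs, and in particular adjusted interval digraphs, can be recognized in time $O(n^2)$.
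\end{corollary}

The running time is linear in the size of the adjacency matrix, and its dependence on $n$ cannot be improved (Proposition~\ref{prop:lower}). It is never worse than the bound of \cite{HRR}, since $n\le 2m$ once isolated vertices are removed. The structural fact behind the algorithm is that, in a bi-arc digraph, ordered partitions cannot distinguish commutative conservative polymorphisms from min orderings.

\begin{theorem}\label{thm:ext}
Let $H$ be a bi-arc digraph and let $\Pi=(V_1,\dots,V_k)$. Some min ordering respects $\Pi$ if and only if $H$ has a conservative commutative polymorphism $f$ with $f(x,y)=x$ for all $x\in V_i$, $y\in V_j$, $i<j$.
\end{theorem}

Our last result settles the open problem of \cite{HRR}.

\begin{theorem}\label{thm:np}
It is NP-complete to decide whether a digraph has a semilattice polymorphism.
\end{theorem}

The main theorem of \cite{HRR} is not used in our proofs, but several ideas come from that paper. These are the use of symmetric arcs and constricted walks in the pair digraph, the separate treatment of the unbalanced part, and the greedy choice of a first vertex. The plan of solving a 2-SAT instance and then reversing edges to destroy directed triangles was used by Takaoka \cite{Tak} for reflexive digraphs. Transitivity can likewise be dropped from the 2-SAT formulation of level planarity \cite{BRS}, although several greedy ways of recovering the order fail there \cite{FPRS}. The main new ingredients here are a family of 2-SAT solutions within which the greedy choice always succeeds, and an encoding of the 2-SAT instance in size $O(n^2)$.

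\section{Preliminaries and Notation}

\subsection{The pair digraph and closed tournaments}

We write $N^+(x)$ and $N^-(x)$ for the out- and in-neighbourhood of $x$, and $\eps$ for a sign. A \emph{pair} is an ordered pair of distinct vertices. The \emph{dual} of a set $W$ of pairs is $W^{-1}=\{(y,x):(x,y)\in W\}$.

\begin{definition}[Pair digraph \cite{FHHR,HRR}]
The vertices of $H^+$ are the pairs. There is an \emph{$\eps$-arc} $(x,y)\to(x',y')$ if
\[
x'\in N^\eps(x)\qquad\text{and}\qquad y'\in N^\eps(y)\setminus N^\eps(x).
\]
This $\eps$-arc is \emph{symmetric} if $x'\notin N^\eps(y)$, and \emph{asymmetric} otherwise.
\end{definition}

If $(x,y)\to(x',y')$ is an $\eps$-arc, then $(y',x')\to(y,x)$ is a $(-\eps)$-arc, and one is symmetric exactly when the other is. This is the \emph{skew property}.

A \emph{tournament} is a set $T$ of pairs containing exactly one of $(x,y),(y,x)$ for all $x\ne y$. We write $x<y$ for $(x,y)\in T$, even if $T$ is not transitive, and $S<y$ if $x<y$ for all $x\in S$. Respecting an ordered partition is defined as for orders. The tournament is \emph{closed} if no arc of $H^+$ leaves it. By the skew property it suffices to check positive arcs. Hence $T$ is closed if and only if
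\begin{equation}\label{eq:closed}
N^+(x)<v\quad\text{or}\quad N^-(v)<x\qquad\text{for all }x,v\in V\text{ with }xv\notin A .
\end{equation}
Condition \eqref{eq:closed} fails exactly when there are arcs $xu,yv$ with $x<y$, $v<u$ and $xv\notin A$. So closed tournaments correspond to conservative commutative polymorphisms, and transitive closed tournaments are min orderings.

A pair is \emph{invertible} if it lies in the same strong component of $H^+$ as its reverse. By the usual criterion for 2-SAT \cite{APT}, a closed tournament exists if and only if there is no invertible pair. A \emph{circuit} is a set of pairs $(x_0,x_1),(x_1,x_2),\dots,(x_k,x_0)$. It is \emph{strong} if it lies in one strong component of $H^+$.

\subsection{Moves, classes and span}

A tuple $(x_1,\dots,x_k)$ of distinct vertices has an \emph{$\eps$-move} to $(x_1',\dots,x_k')$ if
\[
x_i'\in N^\eps(x_j)\iff i=j .
\]
The reverse of an $\eps$-move is a $(-\eps)$-move. The moves of pairs are the symmetric arcs of $H^+$.

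A \emph{walk} will always be a sequence of moves. Its \emph{pattern} is its sequence of signs, and its \emph{net value} is their sum. A walk or pattern is \emph{constricted} if the net value of each prefix lies between $0$ and the total net value, inclusive. We identify a pattern with an oriented path.

\begin{lemma}[\cite{HHML}; see also {\cite[Lemma 7.1]{HRR}}]\label{lem:sync}
If two constricted patterns have the same net value, then some constricted pattern has a homomorphism to each of them that preserves the first and the last vertex.
\end{lemma}

Since moves are reversible, composing a walk with such a homomorphism gives a walk. Thus two constricted walks of equal net value can be \emph{synchronized}, that is, replaced by walks with the same ends and a common constricted pattern.

The \emph{class} of a pair is the set of pairs reachable from it by walks. For a triple, the corresponding set is called its \emph{orbit}. The dual of a class is a class, and every closed tournament is a union of classes. For a class $K$, let $\tail(K)$ and $\head(K)$ be the sets of first and of second coordinates of its pairs. If these two sets are equal, then $K$ contains a circuit.

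The \emph{span} of a class or orbit is the supremum of the net values of its walks. If the span $\sigma$ is finite, then closed walks have net value zero. Each member then has a well-defined \emph{height} in $\{0,\dots,\sigma\}$, which an $\eps$-move changes by $\eps$. The members of height $0$ form the \emph{bottom}, and those of height $\sigma$ form the \emph{top}. Every walk between the bottom and the top is constricted.

\section{Obstructions and Admissible Tournaments}

Fix a closed tournament $T_0$. Let $F\subseteq T_0$ be the set of pairs entered by an asymmetric arc from a pair of $T_0$.

\begin{definition}[Safe pair, admissible tournament]
A pair is \emph{safe} if every asymmetric arc leaving it ends in $F$. A tournament is \emph{admissible} if it is a union of classes and all its pairs are safe.
\end{definition}

Clearly $T_0$ is admissible. The advantage of admissibility over closedness is that it constrains each class separately.

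\begin{lemma}\label{lem:adm}
Every admissible tournament $T$ is closed.
\end{lemma}
\begin{proof}
It suffices to show that $F\subseteq T$. Let $(x,y)\to(u,v)$ be asymmetric, with $(x,y)\in T_0$. The asymmetric arc $(v,u)\to(y,x)$ ends outside $T_0$, hence outside $F$. So $(v,u)$ is not safe, and $(u,v)\in T$.
\end{proof}

The following is our structural result. It is proved in Sections~\ref{sec:triples} and~\ref{sec:proof}.

\begin{theorem}\label{thm:struct}
Suppose that $\tail(K)\neq\head(K)$ for every class $K$ of infinite span. If an ordered partition is respected by an admissible tournament, then it is respected by a transitive admissible tournament.
\end{theorem}

\begin{corollary}\label{cor:char}
The following are equivalent for a digraph $H$.
\begin{enumerate}
\item $H$ has a min ordering.
\item $H^+$ has no strong circuit.
\item There is no invertible pair, and no class $K$ of infinite span has $\tail(K)=\head(K)$.
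\end{enumerate}
\end{corollary}
\begin{proof}
Each strong component lies in a given min ordering or in its dual, so 1 implies 2. Both configurations in 3 yield strong circuits, so 2 implies 3. If 3 holds, then $T_0$ exists, and Theorem~\ref{thm:struct} and Lemma~\ref{lem:adm} give 1.
\end{proof}

The equivalence of 1 and 2 is the characterization in \cite{HRR}, and an obstruction close to 3 appears in Section~12 of that paper. In particular, every bi-arc digraph satisfies the hypothesis of Theorem~\ref{thm:struct}. Taking $T_0$ to be the tournament of $f$ proves the nontrivial direction of Theorem~\ref{thm:ext}.

\section{The Algorithm}

\subsection{Description}

\textsc{Phase One.} Compute the classes, a closed tournament $T_0$ respecting $\Pi$, and the safe pairs. The following proposition is proved in Section~\ref{sec:impl}.

\begin{proposition}\label{prop:one}
In time $O(n^2)$ one can carry out \textsc{Phase One}, or else conclude that no min ordering respects $\Pi$.
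\end{proposition}

\noindent\textsc{Phase Two.} We output the vertices from first to last. We maintain the set $R$ of remaining vertices, initially $V$, and a family of \emph{chosen} classes. Initially, $K$ is chosen if $K^{-1}$ contains an unsafe pair or a pair $(y,x)$ with $y$ in a later part of $\Pi$ than $x$. A vertex $p\in R$ is \emph{eligible} if
\begin{enumerate}
\item[(E1)] no pair $(r,p)$ with $r\in R$ lies in a chosen class, and
\item[(E2)] no class contains both $(p,r)$ and $(r',p)$ with $r,r'\in R$.
\end{enumerate}
While $R\ne\emptyset$, do the following. If no vertex is eligible, reject. Otherwise output any eligible $p$, remove it from $R$, and choose the classes of all pairs $(p,r)$ with $r\in R$.

\subsection{Justification of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initially chosen classes lie in $T_0$, so no two of them are dual. Conditions (E1) and (E2) preserve this property. No class is its own dual, since $T_0$ exists. Hence at each stage the chosen classes extend to a tournament $T$ that is a union of classes.

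Suppose that $p_1,\dots,p_j$ have been output. The tournaments just described are exactly the admissible tournaments that respect $\Pi$ and the ordered partition $(\{p_1\},\dots,\{p_j\},R)$. In particular, if the algorithm finishes, its output is admissible and respects $\Pi$. By Lemma~\ref{lem:adm} it is a min ordering.

Now assume that $H$ has a min ordering and that $R\neq\emptyset$. Let $\Pi'$ consist of $\{p_1\},\dots,\{p_j\}$ followed by the restriction of $\Pi$ to $R$. Since $T$ respects $\Pi'$, Theorem~\ref{thm:struct} gives a transitive admissible $T^*$ that respects $\Pi'$. It agrees with $T$ on all pairs involving some $p_i$, so it also respects $\Pi$. Therefore $T^*$ contains every chosen class, and the first vertex of $R$ in $T^*$ is eligible. Thus \textsc{Phase Two} does not reject.

It remains to bound the time of \textsc{Phase Two}. For each $p$, group the vertices $r\neq p$ according to the set $K\cup K^{-1}$ containing $(p,r)$. For each group keep two counters, giving the numbers of $r\in R$ with $(p,r)$ in $K$ and in $K^{-1}$. For each $p$ also keep the number of groups with both counters positive, and the number of $r\in R$ with $(r,p)$ in a chosen class. Then $p$ is eligible exactly when these last two numbers vanish. Finding and removing an eligible vertex takes time $O(n)$. Choosing a class $K$ for the first time takes time $O(|K|)$. The total is $O(n^2)$.
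\end{proof}

\section{Structure of Cyclic Triples}\label{sec:triples}

In this section $T$ is a closed tournament. A triple is \emph{cyclic} if its vertices induce a directed triangle of $T$, in either direction. Moves take cyclic triples to cyclic triples. All statements below remain valid when the coordinates are permuted.

\subsection{Implications of one move}

\begin{definition}[Blocked pair, active pair]
A pair $(a,b)$ is \emph{$\eps$-blocked} if some $z\in N^\eps(a)\cap N^\eps(b)$ lies outside $N^\eps(c)$ for every $c$ such that $(a,b,c)$ is cyclic. It is \emph{blocked} if this holds for some sign. It is \emph{$\eps$-active} if it is $\eps$-blocked or has an $\eps$-move.
\end{definition}

\begin{lemma}\label{lem:safe}
If $T$ is admissible and $(a,b)\in T$ is not blocked, then $(b,a)$ is safe.
\end{lemma}
\begin{proof}
Let $(b,a)\to(z,w)$ be an asymmetric $\eps$-arc, and write $N=N^\eps$. Then $z\in N(a)\cap N(b)$ and $w\in N(a)\setminus N(b)$. As $(a,b)$ is not blocked, there is $c$ with $b<c<a$ and $z\in N(c)$. If $w\in N(c)$, then $(b,c)\to(z,w)$ is an asymmetric arc. Otherwise $(c,a)\to(z,w)$ is one. Both $(b,c)$ and $(c,a)$ are safe, so $(z,w)\in F$.
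\end{proof}

\begin{lemma}\label{lem:local}
Let $(a,b,c)$ be cyclic, and write $N=N^\eps$.
\begin{enumerate}
\item[(a)] If $N(a)\cap N(b)\not\subseteq N(c)$, then $N(c)\subseteq N(a)\cap N(b)$.
\item[(b)] If $(a,b)$ has an $\eps$-move to $(a',b')$, then $a',b'\notin N(c)$.
\item[(c)] If $(a,b)$ is $\eps$-active, then neither $N(a)$ nor $N(b)$ is contained in $N(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $a<b<c<a$. Take $z\in (N(a)\cap N(b))\setminus N(c)$ and $w\in N(c)$. The arc $(c,a)\to(w,z)$ gives $w<z$. If $w\notin N(b)$, then $(b,c)\to(z,w)$ is an arc. If $w\in N(b)\setminus N(a)$, then $(a,b)\to(z,w)$ is an arc. Both would give $z<w$.

(b) If $a'\in N(c)$, then (a), applied to $(a,c,b)$, gives $N(b)\subseteq N(a)$. This contradicts the existence of $b'$. The same argument applies to $b'$.

(c) This follows from (b) and the definition of a blocked pair.
\end{proof}

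The next lemma is an analogue of the triangle lemma for comparability graphs \cite{Gal,Gol}. We write a walk as the tuple of its coordinate sequences.

\begin{lemma}\label{lem:tri}\leavevmode
\begin{enumerate}
\item[(a)] Let $(a,b_1,c)$ and $(a,b_2,c)$ be cyclic, and let $(a,b_1)$ and $(b_2,c)$ be $\eps$-active. Then neither pair is $\eps$-blocked. If they have $\eps$-moves to $(a',b_1')$ and $(b_2',c')$, then $(a,b_i,c)$ has an $\eps$-move to $(a',b_i',c')$ for $i=1,2$.
\item[(b)] Let $(a,b,c)$ be cyclic. If $(P,Q_1)$ and $(Q_2,S)$ are walks with the same pattern, starting at $(a,b)$ and $(b,c)$, then $(P,Q_1,S)$ and $(P,Q_2,S)$ are walks with that pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=N^\eps$. Since $(b_2,c)$ is active, Lemma~\ref{lem:local}(c) gives $N(c)\not\subseteq N(a)$. By Lemma~\ref{lem:local}(a), $(a,b_1)$ is therefore not $\eps$-blocked. Symmetrically, neither is $(b_2,c)$.

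Lemma~\ref{lem:local}(b) gives $a',b_1'\notin N(c)$ and $b_2',c'\notin N(a)$. So $(a,c)$ moves to $(a',c')$. Another application gives $a',c'\notin N(b_1)\cup N(b_2)$. This proves (a). Part (b) follows by induction on the length.
\end{proof}

\subsection{Implications of constricted walks}

Let $O$ be the orbit of a cyclic triple $\tau=(a,b,c)$, and let $\sigma$ be its span. If $\sigma$ is finite, call a pattern \emph{inner} if, started at the height of $\tau$, it stays within $[0,\sigma]$. If $\sigma$ is infinite, call every pattern inner.

\begin{lemma}\label{lem:lift}
Let $Q$ be a walk from $(a,b)$ to $(x,y)$ with an inner pattern $q$. Then some walk with the same net value leads from $\tau$ to a triple $(x,y,z)$. If $q\eps$ is also inner, then $(x,y)$ is not $\eps$-blocked.
\end{lemma}
\begin{proof}
Let $q^*=q$ for the first assertion and $q^*=q\eps$ for the second. Since $q^*$ is inner, there is a walk $W$ from $\tau$ whose prefix values fill an interval $[l,h]$ containing all prefix values of $q^*$. Let $\tau_0$ be a position of $W$ with value $l$. A part of $W$, possibly reversed, is a constricted walk $P$ from $\tau_0$ of net value $h-l$.

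Let $Q'$ follow the first two coordinates of $W$ back from $\tau_0$ to $\tau$, and then follow $Q$. Let $q'$ be its pattern, with $\eps$ appended in the second case. The prefix values of $q'$ lie in $[0,h-l]$. So appending plus signs turns $q'$ into a constricted pattern of net value $h-l$. Apply Lemma~\ref{lem:sync} to this pattern and that of $P$, and stop when the end of $q'$ is first reached.

In the first case we obtain two walks with the same pattern. One leads from the first two coordinates of $\tau_0$ to $(x,y)$ and has the net value of $Q'$. The other leads from $\tau_0$ to some triple $(x_2,y_2,z)$. By Lemma~\ref{lem:tri}(b), this pattern also leads from $\tau_0$ to $(x,y,z)$ and to $(x,y_2,z)$. Prefixing the part of $W$ from $\tau$ to $\tau_0$ proves the first assertion.

In the second case the same holds just before the last step, and the last step is an $\eps$-move of $(x_2,y_2,z)$. Thus $(y_2,z)$ is $\eps$-active. By Lemma~\ref{lem:tri}(a), $(x,y)$ cannot be $\eps$-blocked.
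\end{proof}

\begin{lemma}\label{lem:prod}
If $\sigma$ is finite, then the bottom of $O$ is a product $X\times Y\times U$ of disjoint sets. So is the top.
\end{lemma}
\begin{proof}
Let $(x_1,y_1,u_1)$ and $(x_2,y_2,u_2)$ be bottom triples. Synchronize walks to them from one top triple. By Lemma~\ref{lem:tri}(b), $(x_1,y_1,u_2)$ is a bottom triple. The other coordinates can be exchanged in the same way, so the bottom is a product. Its factors are disjoint because each triple has distinct entries. The top is treated similarly.
\end{proof}

The three \emph{sides} of $O$ are its projections to the coordinates $(1,2)$, $(2,3)$ and $(3,1)$. Each side is contained in a class, whose span is at least $\sigma$. A side \emph{escapes at the top} if the corresponding projection of some top triple is $(+)$-active. It \emph{escapes at the bottom} if the projection of some bottom triple is $(-)$-active. If $\sigma$ is infinite, no side escapes.

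\begin{lemma}\label{lem:sides}\leavevmode
\begin{enumerate}
\item[(a)] At most one side escapes at the top, and at most one at the bottom. Hence some side does not escape.
\item[(b)] A side that does not escape is a whole class, has span $\sigma$, and contains no blocked pair.
\item[(c)] If $\sigma$ is finite and the class of a side has span $\sigma$, then the side is the whole class, and the projection preserves heights.
\item[(d)] Let the bottom of $O$ be $X\times Y\times U$. If the side $(2,3)$ escapes at the bottom, then some $u\in U$ satisfies $N^-(x)\subsetneq N^-(u)$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that projections $(x,y_1)$ and $(y_2,z)$ of top triples are both $(+)$-active. By Lemma~\ref{lem:prod}, $(x,y_1,z)$ and $(x,y_2,z)$ are top triples. By Lemma~\ref{lem:tri}(a) they have a positive move, which is impossible. The bottom is symmetric.

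(b) Consider the side $(1,2)$. Suppose that some walk from $(a,b)$ is not inner. By Lemma~\ref{lem:lift}, its first step out of $[0,\sigma]$ starts at the projection of a top or bottom triple, so the side escapes. Hence all walks from $(a,b)$ are inner. By Lemma~\ref{lem:lift} the side is the whole class, and its span is $\sigma$. A pair of the class reached with pattern $q$ is not $\eps$-blocked. If $q\eps$ is inner, this follows from Lemma~\ref{lem:lift}. Otherwise it holds because the side does not escape.

(c) The side already occupies $\sigma+1$ heights of its class. So heights are preserved, all walks are inner, and Lemma~\ref{lem:lift} applies.

(d) Let $(y,u)\in Y\times U$ be $(-)$-active and let $x\in X$. By Lemma~\ref{lem:local}(c), $N^-(u)\not\subseteq N^-(x)$. If also $N^-(x)\not\subseteq N^-(u)$, then $(u,x)$ has a negative move, contrary to (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:proof}

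Let $\mathcal T\neq\emptyset$ be the family of admissible tournaments respecting the given partition $\Pi$. Call a class $K$ \emph{free} if every pair of $K\cup K^{-1}$ is safe and has both vertices in one part of $\Pi$. Replacing a free class by its dual keeps a tournament in $\mathcal T$.

A cyclic triple of $T\in\mathcal T$ lies within one part of $\Pi$. So Lemmas~\ref{lem:safe} and~\ref{lem:sides}(b) give the following.
\begin{quote}
$(*)$ In the orbit of a cyclic triple of $T\in\mathcal T$, every side that does not escape is a free class with the same span as the orbit.
\end{quote}
We orient the free classes so that no cyclic triple remains.

\subsection{Classes of infinite span}

Fix any linear order $\prec$ on the subsets of $V$. From each two dual free classes of infinite span, put into the tournament the class $K$ with $\tail(K)\prec\head(K)$. The hypothesis of the theorem makes this possible.

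Suppose that some cyclic triple $(a,b,c)$, with $a<b<c<a$, now has an orbit of infinite span. Let $X,Y,U$ be the projections of the orbit to its three coordinates. By $(*)$ all three sides are free classes of infinite span. Hence $X\prec Y\prec U\prec X$, a contradiction. So all cyclic triples have orbits of finite span, however the remaining free classes are oriented.

\subsection{Classes of finite span}

Choose a bijection $\omega:V\to\{1,\dots,n\}$ such that $|N^-(x)|<|N^-(y)|$ implies $\omega(x)<\omega(y)$. For a class $K$ of finite span put
\[
\omega(K)=\max\bigl\{\min(\omega(x),\omega(y)) : (x,y)\text{ is in the bottom of }K\bigr\}.
\]
Dual classes have the same span and the same value of $\omega$. List the free classes of finite span, one from each two dual classes, as $K_1,\dots,K_s$. Order the list by nonincreasing span and, for equal spans, by nonincreasing $\omega$.

A pair has \emph{index} $i$ if it lies in $K_i\cup K_i^{-1}$, and index $0$ if there is no such $i$. The index of a triple is the largest index of its pairs. By $(*)$ and Lemma~\ref{lem:sides}(a), no cyclic triple has index $0$.

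Suppose that $K_1,\dots,K_{i-1}$ have been oriented so that no cyclic triple has index less than $i$. We show that one orientation of $K=K_i$ leaves no cyclic triple of index $i$. The theorem then follows by induction. Let $\sigma$ be the span of $K$, and fix a bottom pair $(x,y)$ of $K$ that attains $\omega(K)$.

\begin{claim}
Suppose that, for one orientation of $K$, there is a cyclic triple of index $i$. Then there is a vertex $u$ such that
\begin{enumerate}
\item $(x,y,u)$ is cyclic and lies in the bottom of an orbit of span $\sigma$;
\item $(y,u)$ and $(u,x)$ have index less than $i$;
\item $\omega(u)>\omega(K)$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $O$ be the orbit of the triple, with coordinates arranged so that the side $(1,2)$ lies in $K$. The span of $O$ is at most $\sigma$. Some side does not escape. By $(*)$ it has the span of $O$ and has index between $1$ and $i$, so its span is at least $\sigma$. Thus $O$ has span $\sigma$.

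Let $X\times Y\times U$ be the bottom of $O$. By Lemma~\ref{lem:sides}(c), the bottom of $K$ is $X\times Y$. So statement 1 holds for every $u\in U$.

The three sides lie all in the tournament or all in its dual, so none lies in $K^{-1}$. If a second side lay in $K$, Lemma~\ref{lem:sides}(c) would make $X\times Y$ equal to $Y\times U$ or $U\times X$. This contradicts disjointness. So statement 2 holds for every $u\in U$.

One of the sides $(2,3)$ and $(3,1)$ does not escape at the top. By symmetry, assume it is $(2,3)$. If it escapes at the bottom, Lemma~\ref{lem:sides}(d) gives $u\in U$ with $\omega(u)>\omega(x)\ge\omega(K)$. Otherwise it is a free class $L$ of span $\sigma$ and index less than $i$, with bottom $Y\times U$. Then $\omega(L)\ge\omega(K)$, so some $u\in U$ has $\omega(u)\ge\omega(K)$. The inequality is strict, because $\omega(K)\in\{\omega(x),\omega(y)\}$ and $u\ne x,y$.
\end{proof}

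Suppose that both orientations of $K$ fail. The claim gives a vertex $u$ for the orientation $x<y$, and a vertex $v$ for the orientation $y<x$. Then
\[
y<u<x<v<y ,
\]
and these four pairs have index less than $i$. In particular $u\ne v$.

Fix any completion of the orientations made so far. If $u<v$, then $(u,y,v)$ is cyclic. If $v<u$, then $(u,x,v)$ is cyclic. Call this cyclic triple $(u,z,v)$. By statement 1, constricted walks of net value $\sigma$ start at both $(u,z)$ and $(z,v)$. Synchronizing them and applying Lemma~\ref{lem:tri}(b), we obtain a walk of net value $\sigma$ from $(u,v)$.

Let $L$ be the class of $(u,v)$. Either its span exceeds $\sigma$, or its span is $\sigma$ and $(u,v)$ is in its bottom. In the latter case $\omega(L)>\omega(K)$ by statement 3. In both cases $(u,v)$ has index less than $i$, possibly $0$. So $(u,z,v)$ is a cyclic triple of index less than $i$, a contradiction. This proves Theorem~\ref{thm:struct}.\qed

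\section{Implementation and Time Complexity}\label{sec:impl}

We now prove Proposition~\ref{prop:one}, in the usual RAM model. The pair digraph can have order $n^4$ arcs, so we never construct it.

\subsection{Neighbourhoods as quadrants}

A bipartite graph is a \emph{chain graph} if the neighbourhoods on one side are nested. Ma and Spinrad \cite{MS} gave an $O(n^2)$ algorithm that covers the edges of a bipartite graph by two chain subgraphs, or decides that this is impossible. We apply it to the non-arcs of $H$, viewed as a bipartite graph on two copies of $V$. For a min ordering, the two alternatives in \eqref{eq:closed} define such a cover. So we may reject if there is none.

Sorting the nested neighbourhoods gives, for each sign $\eps$, functions $\alpha,\beta,\bar\alpha,\bar\beta$ from $V$ to positive integers of size $O(n)$ such that
\[
N^\eps(x)=\{v:\alpha(v)\le\bar\alpha(x),\ \beta(v)\le\bar\beta(x)\}.
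\]
When the sign is fixed we write $N$ for $N^\eps$. Given $M\subseteq V$, we can find all $y$ with $N(y)\cap M\ne\emptyset$ in time $O(n)$, by tabulating $\min\{\beta(v):v\in M,\ \alpha(v)\le t\}$ for all $t$. We call this a \emph{sweep}.

Let $Z(v)$ be the intersection of all sets $N(x)$ containing $v$, or $V$ if there is none. Let $\cP$ be the family of distinct sets $N(x)$ and $Z(v)$, ordered by inclusion. It has at most $2n$ members. For $S\in\cP$ we have $v\in S$ if and only if $Z(v)\subseteq S$.

Each $S\in\cP$ consists of the vertices in a quadrant. It is therefore determined by its \emph{corner} $(\max_S\alpha,\max_S\beta)$, where $\emptyset$ has corner $(0,0)$. All corners can be computed in time $O(n^2)$. Inclusion is the coordinatewise order of corners, so it is the intersection of the two lexicographic orders. Of two incomparable sets, the one whose corner has smaller first coordinate is \emph{left} of the other. This relation is transitive.

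We use the following standard facts about a finite poset. Ordered pairs $(S,S_1),(S,S_2)$ of incomparable elements are \emph{related} if $S_1$ and $S_2$ are comparable, and then so are $(S_1,S),(S_2,S)$. The \emph{implication classes} are the classes of the equivalence relation this generates.

\begin{theorem}[Gallai \cite{Gal}; see \cite{Gol}]\label{thm:gallai}
Consider the modular decomposition tree of the incomparability graph of a poset. Its leaves are the single elements, and the children of a node partition that node. For siblings $X,Y$, either one is entirely below the other, or $X\times Y$ lies in one implication class. Each internal node is of one of three kinds.
\begin{enumerate}
\item Its children form a chain.
\item Its children form an antichain, and $X\times Y$ is an implication class for all distinct children $X,Y$.
\item It is \emph{prime}. The incomparable pairs taken from distinct children then form exactly two implication classes, each the reverse of the other.
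\end{enumerate}
\end{theorem}

If the poset is given as the intersection of two linear orders, the tree is the tree of strong common intervals of these orders. It can be computed in time linear in the number of elements \cite{BCMR}; see also \cite{HP}.

In $\cP$ and its subposets, related pairs agree on whether the first set is left of the second, by transitivity of ``left of''. So the two classes of a prime node are its left-to-right pairs and its right-to-left pairs. Also, of two incomparable siblings, one is entirely left of the other.

\subsection{Computing the classes}

\begin{lemma}\label{lem:kappa}
For incomparable $S,S'\in\cP$, the rectangle $(S\setminus S')\times(S'\setminus S)$ lies in a single class $\kappa(S,S')$. The map $\kappa$ is constant on implication classes.
\end{lemma}
\begin{proof}
Both sets are intersections of nonempty families of neighbourhoods. Let $a,b$ be the minima of $\bar\alpha,\bar\beta$ over the family for $S$, and let $a',b'$ be those for $S'$. By incomparability and symmetry we may assume $a<a'$ and $b>b'$. Choose $N(x)\supseteq S$ with $\bar\alpha(x)=a$, and $N(y)\supseteq S'$ with $\bar\beta(y)=b'$.

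A vertex $u\in S\setminus S'$ has $\alpha(u)<a'$, and hence $\beta(u)>b'$. So $S\setminus S'\subseteq N(x)\setminus N(y)$. Likewise $S'\setminus S\subseteq N(y)\setminus N(x)$. Thus $(x,y)$ moves to every pair of the rectangle.

If $S_1\subset S_2$ are both incomparable with $S$, then the rectangles of $(S,S_1)$ and $(S,S_2)$ share the nonempty set $(S\setminus S_2)\times(S_1\setminus S)$. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:classes}
The classes can be computed in time $O(n^2)$.
\end{lemma}
\begin{proof}
Form a graph whose nodes are the pairs and the implication classes of $\cP$, for both signs. Join $(x,y)$ to the implication classes of $(N(x),N(y))$ and of $(Z(x),Z(y))$, whenever these sets are incomparable. By Theorem~\ref{thm:gallai}, the graph can be built in time $O(n^2)$. We claim that its components give the classes.

If $N(x),N(y)$ are incomparable, then $(x,y)$ moves into their rectangle. If $Z(x),Z(y)$ are incomparable, then $(x,y)$ belongs to their rectangle. So, by Lemma~\ref{lem:kappa}, pairs in one component are in one class.

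Conversely, let $(x,y)$ move to $(u,v)$. Then $u\in Z(u)\subseteq N(x)$ and $v\in Z(v)\subseteq N(y)$, while $u\notin N(y)$ and $v\notin N(x)$. Hence $(N(x),N(y))$, $(Z(u),N(y))$ and $(Z(u),Z(v))$ are incomparable pairs in one implication class.
\end{proof}

\subsection{A small 2-SAT formula}

The aim is to express all the conditions $N(x)<v$, for a fixed $v$, by $O(n)$ implications. We do this for only some $x$. For the others, the second alternative of \eqref{eq:closed} turns out to be forced.

\begin{lemma}\label{lem:sparse}
Fix $\eps$ and $v$. In time $O(n)$ one can divide the vertices $x$ with $v\notin N^\eps(x)$ into \emph{good} and \emph{bad} ones, and construct a digraph $D^\eps_v$ of size $O(n)$ in which the vertices of $H$ are sinks, with the following properties.
\begin{enumerate}
\item[(a)] Each good $x$ has a node $r^\eps_{v,x}$. The set $M_x$ of vertices of $H$ reachable from it is contained in $N^\eps(x)$. In every tournament that is a union of classes, $M_x<v$ implies $N^\eps(x)<v$.
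\item[(b)] If $x$ is bad, then $N^{-\eps}(v)<x$ in every closed tournament.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v\notin N(x)$, either $N(x)$ and $Z(v)$ are incomparable, or $N(x)\subsetneq Z(v)$.

\smallskip\noindent\emph{Case 1: the sets are incomparable.} All such $x$ are good. The set $N(x)\cap Z(v)$ is an initial segment of $Z(v)$ in the order by $\alpha$ or in the order by $\beta$. For each of these two orders, create a node for each nonempty initial segment, with arcs to its last vertex and to the preceding segment. Give $r^\eps_{v,x}$ an arc to the segment $N(x)\cap Z(v)$, if it is nonempty, and an arc to one vertex of $N(x)\setminus Z(v)$. One of two precomputed vertices, maximizing $\alpha$ and $\beta$ in $N(x)$, will serve. By Lemma~\ref{lem:kappa}, $(N(x)\setminus Z(v))\times\{v\}$ lies in one class, so (a) holds.

\smallskip\noindent\emph{Case 2: $N(x)\subsetneq Z(v)$.} Compute the decomposition tree of $\cP_v=\{S\in\cP:S\subseteq Z(v)\}$ in time $O(n)$. Call a child of a prime node \emph{enclosed} if it has both a sibling on its left and a sibling on its right. Declare $x$ bad if the path from the leaf $N(x)$ to the root contains an enclosed node.

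To prove (b), suppose that $x$ is bad and that a closed tournament $T$ has $x<y$ for some $y$ with $v\in N(y)$. Then $Z(v)\subseteq N(y)$, so closedness gives $N(x)\times(Z(v)\setminus N(x))\subseteq T$. Therefore $\kappa(N(x),S)\subseteq T$ for every $S\in\cP_v$ incomparable with $N(x)$. Take $S_1$ and $S_2$ from a left and a right sibling of the enclosed node. By Theorem~\ref{thm:gallai}, $(S_1,N(x))$ and $(N(x),S_2)$ are in one implication class of $\cP_v$, and hence of $\cP$. So $T$ contains both $\kappa(S_1,N(x))$ and its dual $\kappa(N(x),S_1)$, a contradiction.

For good $x$ we arrange that $M_x=N(x)$. For each tree node $X$ create a node $X^\downarrow$, with arcs to $Y^\downarrow$ for its children $Y$. For a leaf $S$, give $S^\downarrow$ arcs to all $u\in V$ with $Z(u)=S$.

Next, for each non-root $X$ that is not enclosed, we create a node $X^*$ leading to $Y^\downarrow$ for precisely the siblings $Y$ below $X$. Under an antichain node there are no such siblings. Under any other node, the children that are not enclosed can be split into at most two chains. Indeed, under a prime node the children with no left sibling form a chain, as do those with no right sibling. For each chain $X_1,\dots,X_k$, listed from below, add the arcs $X_{j+1}^*\to X_j^*$. For each child $Y$ of the same parent, add $X_j^*\to Y^\downarrow$ for the least $j$ with $Y$ below $X_j$, if there is one. To find these indices, represent each child by one element and scan the children in each of the two lexicographic orders. The required $j$ is the larger of the indices of the first chain members strictly after $Y$ in the two orders. One bucket sort per order sorts the children of all nodes. So the total work is $O(n)$.

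Finally, for each node $X$ with no enclosed node on its path to the root, create $X^\uparrow$. Unless $X$ is the root, give $X^\uparrow$ arcs to $X^*$ and to $Y^\uparrow$, where $Y$ is the parent of $X$. Give $r^\eps_{v,x}$ arcs to $N(x)^\downarrow$ and $N(x)^\uparrow$. It then reaches $u$ exactly when $Z(u)\subseteq N(x)$, that is, when $u\in N(x)$.
\end{proof}

\begin{lemma}\label{lem:sat}
In time $O(n^2)$ one can find a closed tournament respecting $\Pi$, or decide that there is none.
\end{lemma}
\begin{proof}
Reject if some class is its own dual. Otherwise use one Boolean variable for each two dual classes, so that each statement $x<y$ is a literal. Use a further variable for each node of each $D^\eps_v$, except that a sink $u\in V\setminus\{v\}$ stands for the literal $u<v$. Take the following clauses.
\begin{enumerate}
\item The unit clauses expressing that $\Pi$ is respected.
\item An implication for each arc of each $D^\eps_v$.
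\item The clause $r^+_{v,x}\vee r^-_{x,v}$ for each non-arc $xv$ for which both nodes exist.
\item The unit clause $y<x$ whenever $x$ is bad for $(\eps,v)$ for some $\eps$ and some $v\in N^\eps(y)$.
\end{enumerate}
For fixed $x$ and $\eps$, one sweep finds the clauses of type 4. So the formula is built in time $O(n^2)$, and it can be solved within the same bound \cite{APT}.

A solution defines a tournament respecting $\Pi$. For each non-arc, condition \eqref{eq:closed} follows either from the clauses of type 4, or from those of types 2 and 3 together with Lemma~\ref{lem:sparse}(a).

Conversely, take a closed tournament respecting $\Pi$. Make a node of $D^\eps_v$ true when every $u\in V\setminus\{v\}$ reachable from it has $u<v$. This satisfies the clauses of type 2. Those of type 3 hold by \eqref{eq:closed}, and those of type 4 hold by Lemma~\ref{lem:sparse}(b).
\end{proof}

\subsection{Computing the safe pairs}

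\begin{lemma}\label{lem:asym}
Given a set $W$ of pairs, one can find in time $O(n^2)$ all pairs that have an asymmetric arc into $W$.
\end{lemma}
\begin{proof}
Fix a sign. We seek the pairs $(x,y)$ for which some $(z,w)\in W$ has $z\in N(x)\cap N(y)$ and $w\in N(y)\setminus N(x)$. We treat the case $\alpha(w)>\bar\alpha(x)$, as the case $\beta(w)>\bar\beta(x)$ is symmetric. Here $\bar\alpha(x)<\bar\alpha(y)$. In time $O(n^2)$ tabulate
\[
\mu(w,t)=\min\{\alpha(z):(z,w)\in W,\ \beta(z)\le t\},
\]
with $\min\emptyset=\infty$. The condition on $(x,y)$ is that some $w\in N(y)$ satisfies
\[
\mu\bigl(w,\min(\bar\beta(x),\bar\beta(y))\bigr)\le\bar\alpha(x)<\alpha(w).
\]
For the pairs with $\bar\beta(x)\le\bar\beta(y)$, fix $x$. The inequalities do not depend on $y$, so one sweep suffices. For the other pairs, fix $y$ and tabulate
$\min\{\mu(w,\bar\beta(y)):w\in N(y),\ \alpha(w)>t\}$
for all $t$, in time $O(n)$. Each $x$ is then tested by one lookup at $t=\bar\alpha(x)$.
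\end{proof}

By the skew property, Lemma~\ref{lem:asym} with $W=T_0^{-1}$ yields $F^{-1}$. A second application, with $W$ the complement of $F$, yields the unsafe pairs. Together with Lemmas~\ref{lem:classes} and~\ref{lem:sat}, this proves Proposition~\ref{prop:one}. The proof of the Main Theorem is now complete.

\subsection{Optimality}

\begin{proposition}\label{prop:lower}
Every algorithm recognizing bi-arc digraphs, even a randomized one with bounded error, reads $\Omega(n^2)$ entries of the adjacency matrix, or of unsorted adjacency lists, in the worst case.
\end{proposition}
\begin{proof}
Take two disjoint reflexive complete graphs on $x_1,\dots,x_k$ and $y_1,\dots,y_k$, where $k=\lfloor n/2\rfloor\ge3$. Add an isolated loop if $n$ is odd. This is an interval graph. For $i<j$, replacing the edges $x_ix_j,y_iy_j$ by $x_iy_i,x_jy_j$ creates an induced $6$-cycle. The result is not an interval graph, so it has no min ordering. These $\binom k2$ changes preserve degrees and affect disjoint sets of entries. On the original input, each of these sets must be inspected with probability bounded away from zero.
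\end{proof}

\section{NP-completeness of the Non-conservative Case}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is clearly in NP. We reduce from Theorem~\ref{thm:CL}. Relations are encoded by oriented paths, as in \cite{FV,BDJN}. The additional task is to preserve associativity.

Let $(D;R_1,\dots,R_k)$ be given. Replacing each unary relation by the corresponding subset of the diagonal, we may assume that all relations are binary. We may also assume that $R_1$ is equality. Put $R_0=D^2$.

Let $P_0$ be the oriented path with vertices
\[
s<c_0<p_1<q_1<c_1<\dots<p_k<q_k<c_k<t .
\]
Its arcs are $sc_0$, $c_kt$, and $c_{j-1}p_j$, $q_jp_j$, $q_jc_j$ for $1\le j\le k$. For $i\ge1$, obtain $P_i$ by deleting $p_i,q_i$ and adding the arc $c_{i-1}c_i$. The \emph{level} of a vertex is the number of forward arcs minus the number of backward arcs on the way to it from $s$.

The digraph $G$ has vertices $s_a,t_a$ for $a\in D$. For each $i\ge0$ and each $(a,b)\in R_i$, it has a separate copy of $P_i$ from $s_a$ to $t_b$. We denote the internal vertices of this copy by $(a,b,i,v)$. Every arc of $G$ raises the level by one.

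\smallskip
Suppose that $G$ has a semilattice polymorphism $f$. For $i\ge1$, a homomorphism $P_i\to G$ must preserve levels, so it maps $P_i$ onto a single copy of some $P_j$. Between levels $i$ and $i+1$, the path $P_i$ has one arc, while $P_j$ has three unless $j=i$. So $j=i$. Hence the possible images of $(s,t)$ are exactly the pairs $(s_a,t_b)$ with $(a,b)\in R_i$, and $f$ preserves this relation. Since $R_1$ is equality, there is an operation $\wedge$ on $D$ with $f(s_a,s_b)=s_{a\wedge b}$ and $f(t_a,t_b)=t_{a\wedge b}$. It is a semilattice operation, and it preserves every $R_i$.

\smallskip
Conversely, let $\wedge$ be a semilattice polymorphism of the structure. Define $\iota_i:V(P_i)\to V(P_0)$ as follows. For $i\ge1$ it sends $c_{i-1}$ to $q_i$ and fixes all other vertices, and $\iota_0$ is the identity. Each $\iota_i$ preserves levels and order.

For two vertices of $G$ on different levels, let $f$ return the one on the lower level. Put $f(s_a,s_b)=s_{a\wedge b}$ and $f(t_a,t_b)=t_{a\wedge b}$. For internal vertices on the same level put
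\[
f\bigl((a,b,i,v),(a',b',i',v')\bigr)=
\begin{cases}
(a\wedge a',\,b\wedge b',\,i,\,\min(v,v')) & \text{if } i=i',\\
(a\wedge a',\,b\wedge b',\,0,\,\min(\iota_iv,\iota_{i'}v')) & \text{if } i\ne i'.
\end{cases}
\]
This is a vertex of $G$, and $f$ is idempotent and commutative.

Consider three internal vertices on one level. If their indices all equal $i$, then any bracketing gives index $i$ and the least of the three path vertices. Otherwise any bracketing gives index $0$ and the least of their three images under the maps $\iota_i$. So $f$ is associative on each level. It is associative on all of $G$, since only the arguments on the lowest level present affect the result.

It remains to apply $f$ to two arcs. If they start on different levels, the result is the lower arc. Suppose that both start on level $j$, with $1\le j\le k$. The pairs
\[
(c_{j-1},p_j),\quad(q_j,p_j),\quad(q_j,c_j),\quad(q_j,q_{j+1})
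\]
increase coordinatewise; the last is omitted if $j=k$. The first three are the arcs of $P_0$ starting on level $j$. If the two arcs have the same index, their projections to the path are equal or are both among these three. Their minimum is then one of them. If the indices differ, both images under the maps $\iota_i$ are in the displayed list. The last pair arises only from index $j+1$, so at most one image equals it. The minimum is therefore an arc of $P_0$.

Finally, all $\iota_i$ fix $c_k$, and all except $\iota_1$ fix $c_0$, while $\iota_1c_0>c_0$. This settles the arcs starting on levels $k+1$ and $0$. So $f$ is a semilattice polymorphism of $G$.
\end{proof}

\section{Conclusions}

A min ordering can be found in time $O(n^2)$, even subject to a prescribed ordered partition, and this is optimal as a function of $n$. Without conservativity, detecting a semilattice polymorphism of a digraph is NP-complete.

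Our algorithm examines all pairs of vertices, so it is linear in $n+m$ only for dense digraphs. The following question, raised for adjusted interval digraphs in \cite{FHHR}, remains open for sparse inputs.

\begin{openproblem}
Can bi-arc digraphs be recognized in time $O(n+m)$?
\end{openproblem}

\end{document}
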